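\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\Lb}{\underline L}
\newcommand{\Db}{\underline D}
\newcommand{\Nb}{\underline N}
\newcommand{\yb}{\underline y}
\newcommand{\ba}{\mathbf a}
\newcommand{\ve}{\varepsilon}
\newcommand{\ft}{\mathsf t}
\newcommand{\fu}{\mathsf u}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title[A large data dichotomy for the RME]{Early breakdown or scattering for the radial relativistic membrane equation with data of arbitrary size}
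\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of radial solutions to the relativistic membrane equation in $\R^{1+(1+n)}$, $n\ge2$, for all smooth data that are supported in a ball of radius $R$ and satisfy $|\p_t\phi|<1$. There is no smallness assumption and no a priori bound on the solution. Either the solution breaks down by the time $C_nR$, where $C_n$ depends only on the dimension, or it is global, decays like a free wave, scatters, and is stable under perturbations without symmetry. In particular, all such data with energy larger than $C_nR^n$ break down by the time $C_nR$. We also show that every timelike motion of the center over a compact time interval is realized by a global solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A relativistic membrane is a timelike hypersurface of vanishing mean curvature in the Minkowski spacetime $\R^{1+(1+n)}$. If it is the graph of a function $\phi(t,x)$, $x\in\R^n$, then $\phi$ solves the relativistic membrane equation (RME)
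\begin{equation}\label{RME}
\p_t\frac{\p_t\phi}{W}-\sum_{i=1}^n\p_i\frac{\p_i\phi}{W}=0,\qquad W=\sqrt{1-(\p_t\phi)^2+|\nabla\phi|^2}.
\end{equation}
By a solution we always mean a smooth solution with $W>0$. The RME also governs irrotational flows of a relativistic Chaplygin gas, and it is a basic example of a totally linearly degenerate equation.

Small data give global solutions, by the work of Brendle \cite{Br}, Lindblad \cite{Li} and Allen, Andersson and Isenberg \cite{AAI}. S.~Wang and Zhou \cite{WZ} reached the critical Sobolev space for radial data with $n=2$. Our starting point is the paper of J.~Wang and Wei \cite{WW}. For $n=2,3$ they proved global existence for outgoing short pulses in the sense of Christodoulou \cite{Ch09}, whose higher energies are arbitrarily large. Ding, Xin and Yin \cite{DXY} treated short pulses for the Chaplygin gas. Other large global solutions are perturbations of travelling waves \cite{AW,LZ} or of catenoids \cite{DKSW,LOS}. Each of these results rests on a small parameter.

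Large solutions can also become singular. See Nguyen and Tian \cite{NT} for closed strings, Wong \cite{Wo} for compact axially symmetric membranes, Bahouri, Marachli and Perelman \cite{BMP} for blow-up near the Simons cone, and Cai and Liu \cite{CL} for classes of radial data. Majda \cite{Ma} conjectured that solutions of totally linearly degenerate systems typically stay smooth unless the solution itself blows up. A counterexample with vorticity has recently been announced in \cite{GLTY}.

The question behind these works is what a \emph{general} large solution does; compare the introduction of \cite{Wo}. Can it stay smooth for a very long time and then break down? If it is global, must it disperse, or can it oscillate forever, or concentrate in infinite time? The RME is quasilinear and its energy is supercritical, so the conservation laws give no direct answer. Even for radial semilinear supercritical wave equations, the scattering theorems of Kenig and Merle \cite{KM} and Duyckaerts, Kenig and Merle \cite{DKM} assume that a critical norm stays bounded. The decay theorem of Luk and Oh \cite{LO1} for large self-gravitating scalar fields assumes a qualitative form of scattering. We answer both questions for radial membranes, with no assumption of this kind.

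\subsection{Main results}
Let $r=|x|$. We take smooth radial data $(\phi,\p_t\phi)|_{t=0}=(\phi_0,\phi_1)$ with $W>0$, and assume that
\begin{equation}\label{noanti}
|\phi_1|<1\quad\text{wherever}\quad\phi_1\,\p_r\phi_0<0 .
\end{equation}
This says that no sphere of symmetry is anti-trapped in the induced metric. It holds for every $\phi_0$ if $|\phi_1|<1$. We write $T$ for the maximal time of existence, $Z$ for any translation, rotation, boost or the scaling field, and
$$E=\int_0^\infty\Big(\frac{1+(\p_r\phi)^2}{W}-1\Big)r^{n-1}dr$$
for the conserved energy.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there are a constant $C_n$ and an integer $l$ with the following property. For all smooth radial data that are supported in $\{r\le R\}$ and satisfy \eqref{noanti}, exactly one of the following holds.
\begin{itemize}
\item[(A)] $T\le C_nR$.
\item[(B)] $T=\infty$, for every $j\geq0$
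\begin{equation}\label{decay}
\sup_{t\ge0}\Big(\|\p Z^j\phi(t)\|_{L^2}+\big\|(1+t)^{\frac{n-1}2}(1+|t-r|)^{\frac12}\p Z^j\phi(t)\big\|_{L^\infty}\Big)<\infty,
\end{equation}
and there is a free wave $\phi_\infty$ with $\|\p(\phi-\phi_\infty)(t)\|_{H^j}\to0$ for every $j$.
\end{itemize}
In case {\rm(B)} we have $E\le C_nR^n$ and $|\p_t\phi(t,0)|\le C_n(R/t)^{n/2}$. Moreover, given $R'\ge R$, all smooth data supported in $\{r\le R'\}$, radial or not, that are sufficiently close to $(\phi_0,\phi_1)$ in $H^{l+1}\times H^l$ also satisfy {\rm(B)}.
\end{theorem}

\begin{corollary}\label{cor:blow}
In Theorem \ref{thm:main}, case {\rm(A)} holds if $E>C_nR^n$, or if $|\phi_1|\ge1$ at some point.
\end{corollary}

For instance, if $\phi_0\ne0$, the data $(\Lambda\phi_0,0)$ break down for all large $\Lambda$. On the other hand, the solutions in case (B) can be as violent as one likes.

\begin{theorem}\label{thm:large}
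Let $n\ge2$ and let $c:[-1,1]\to(-1,1)$ be smooth. There are radial data in $C_c^\infty(\R^n)$ with $|\phi_1|<1$ such that {\rm(B)} holds in both time directions and $\p_t\phi(t,0)=c(t)$ for $|t|\le1$.
\end{theorem}

\begin{remark}
We comment on the content and the limits of these results.
\begin{itemize}
\item (\emph{No third alternative.}) In this class there are no breathers, no blow-up in infinite time, and no late singularities. Global existence is an open condition. It is decided within a number of light crossing times that does not depend on any norm of the data.
\item (\emph{Large global solutions.}) Together the two theorems give open sets of data without symmetry whose solutions scatter, although their centers come arbitrarily close to the speed of light and reverse direction arbitrarily often.
\item (\emph{What is not proved.}) The dichotomy is for radial data only. We do not describe the singularity in case (A), and $C_n$ comes from a compactness argument. Data violating \eqref{noanti} are not covered. However, any solution satisfying \eqref{decay} satisfies \eqref{noanti} at late times. Hence a global radial solution with compactly supported data satisfies \eqref{decay} if and only if \eqref{noanti} holds at some time.
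\end{itemize}
\end{remark}

\subsection{Comments on the proof}
The proof of Theorem \ref{thm:main} has four steps.
\begin{itemize}
\item {\bf Step 1.} By \eqref{noanti}, incoming rays always move inward, and the energy flux through such a ray is less than $r^{n-1}$ per unit time. So at most the energy $R^{n-1}t$ is released by time $t$. At scale $t\gg R$ this is small, whatever $E$ is.
\item {\bf Step 2.} Small energy does not imply regularity, because incoming waves can focus. We show that small energy together with smooth incoming radiation improves from one scale to the next, after a Lorentz boost. This is the main part of the paper.
\item {\bf Step 3.} Iteration gives a H\"older bound at the axis. Since the nonlinearity is cubic, any exponent above $1/3$ yields a curvature bound, and hence global existence.
\item {\bf Step 4.} Energy estimates on hyperboloids give \eqref{decay} and stability.
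\end{itemize}

Step 2 is a compactness argument in the style of De Giorgi \cite{DG}. The difficulty is that energy might stay in a thin, fully nonlinear core around the axis and leak out later. We have no pointwise control of this core, and it may contain trapped spheres. A nonlinear estimate of Rellich type first shows that the solution is quiet just outside the core. Two virial identities then show that the part of the core visible from outside holds almost no energy. Finally, the hidden part can only absorb energy, while the defect of weak convergence can only carry energy away. Comparison with the linear limit forces both effects to vanish.

The use of null coordinates, of the signs of $\p_ur$ and $\p_vr$, and of scale invariant quantities follows Christodoulou's work on the self-gravitating scalar field \cite{Ch93}. The Rellich type estimate has its linear origin in \cite{Ka}, and its role resembles that of the channels of energy in \cite{DKM}. Hyperboloidal energy estimates go back to Klainerman \cite{Kl}. For the Einstein scalar field system, large dispersive solutions were constructed in \cite{LOY}, and their stability without symmetry was studied in \cite{LO2}.

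\subsection{Arrangement of the paper}
Section \ref{sec:pre} collects the structure equations and a linear lemma. Section \ref{sec:flat} carries out Step 2 and Section \ref{sec:axis} carries out Step 3. Section \ref{sec:decay} contains Steps 4 and 1 and completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:blow}. Theorem \ref{thm:large} is proved in Section \ref{sec:large}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We set
$$p=n-1,\qquad q=\frac{n-1}2,\qquad\alpha=\frac25,\qquad\Box=-\p_t^2+\Delta .$$
Constants in $\lesssim$ and $\sim$ depend only on $n$ and on the parameters written as subscripts. We use the standard local theory \cite[Chapter 6]{Ho}: local existence, continuous dependence, uniqueness in domains of dependence, and continuation as long as $|\p\phi|+|\p^2\phi|+W^{-1}$ stays bounded. The speed of propagation is at most $1$.

\subsection{Radial null rays}
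For a radial solution put
$$e=\frac{1+\phi_r^2}{W}\ge1,\qquad m=-\frac{\phi_t\phi_r}{W},\qquad\tau=\frac{1-\phi_t^2}{W},\qquad\text{so that}\quad e\tau+m^2=1 .$$
The radial null vector fields of the induced metric $g$ are
$$L=\p_t+\lambda_+\p_r,\qquad\Lb=\p_t+\lambda_-\p_r,\qquad\lambda_\pm=\frac{m\pm1}{e}.$$
We have $|\lambda_\pm|\le1$ and $\p_r=\frac e2(L-\Lb)$. The integral curves of $L$ and $\Lb$ are the \emph{outgoing} and \emph{incoming rays}, written as graphs $r=\sigma(t)$ and $r=\gamma(t)$. An incoming ray that reaches the axis $\{r=0\}$ is continued to the future along the axis. An outgoing ray that leaves the axis is continued to the past along the axis. Since $\lambda_-<\lambda_+$, rays of different families cross at most once.

Let $u,v$ be local null coordinates, increasing to the future, with $Lu=\Lb v=0$. The RME says that the ambient coordinates are annihilated by $\Box_g$. Thus $\Box_gt=\Box_g\phi=0$ and $\Box_gr=p/r$, that is,
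\begin{gather}
\p_u(r^pf_v)+\p_v(r^pf_u)=0\quad\text{for }f=t,\phi,\label{harm}\\
\p_u(r^pr_v)=\p_v(r^pr_u)=q\,r^{p-1}g(\p_u,\p_v)<0 .\label{ruv}
\end{gather}
In the coordinates $(t,r)$ the last equation reads
\begin{equation}\label{mom}
\p_t(1-m)+\p_r\tau=\frac pr\,\frac{\phi_r^2}{W},\qquad\text{where}\quad\frac{\phi_r^2}W=W-\tau .
\end{equation}

\begin{lemma}\label{lem:sign}
If \eqref{noanti} holds, then $\lambda_-<0$ for $0\le t<T$. If $\lambda_+\le0$ at some point, then $\lambda_+\le0$ on the future incoming ray of that point, and this ray does not reach the axis.
\end{lemma}
\begin{proof}
Condition \eqref{noanti} means $m<1$, that is $\lambda_-<0$, at $t=0$. On the axis $\lambda_-<0<\lambda_+$. Now use \eqref{ruv}.
\end{proof}

From now on all radial solutions satisfy $\lambda_-<0$.

\subsection{Energy fluxes}
For $|\theta|\le1$ consider the boosted coordinates and the fluxes
$$t_\theta=t\cosh\theta-\phi\sinh\theta,\quad z_\theta=\phi\cosh\theta-t\sinh\theta,\quad N=L(t_\theta-r),\quad\Nb=\Lb(t_\theta+r).$$
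Since $L$ and $\Lb$ are null,
$$Lt_\theta\sim\Lb t_\theta\sim1,\qquad(Lz_\theta)^2\lesssim N\lesssim1,\qquad(\Lb z_\theta)^2\lesssim\Nb\lesssim1 .$$
By \eqref{harm} there are potentials $F$ and $\Pi$, constant on the axis, such that
$$LF=r^pN,\qquad\Lb F=-r^p\Nb,\qquad L\Pi=r^pLz_\theta,\qquad\Lb\Pi=-r^p\Lb z_\theta .$$
Put $e_\theta=\frac e2(N+\Nb)\geq0$. Then $e_0=e-1$, $1+e_\theta\sim e$, and
\begin{equation}\label{pot}
|F_t|\le F_r=r^pe_\theta,\qquad|\p z_\theta|+r^{-p}|\p\Pi|\lesssim e_\theta^{1/2}+e_\theta .
\end{equation}
The \emph{flux} through a segment of a ray is the variation $|\Delta F|$ of $F$ along it. From the definition of $F$,
\begin{equation}\label{linger}
\int r^p\,dt\lesssim|\Delta F|+r_0^n,
\end{equation}
where $r_0$ is the radius of the later endpoint of an outgoing segment, or of the earlier endpoint of an incoming segment.

\subsection{Rapidities}
Define $b$ everywhere, and $a$ wherever $\lambda_+>0$, by
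$$L(t,\phi)=\lambda_+(\cosh a,\sinh a),\qquad\Lb(t,\phi)=-\lambda_-(\cosh b,\sinh b).$$
As $\lambda_+=1/\cosh a$, a bound on $a$ keeps $\lambda_+$ positive. On the axis $a=b=\Theta(t):=\operatorname{artanh}\phi_t(t,0)$. With $y=\tanh\frac a2$ and $\yb=\tanh\frac b2$,
\begin{equation}\label{ab}
\phi_t+\phi_r=\frac{2y}{1+y\yb},\qquad\phi_t-\phi_r=\frac{2\yb}{1+y\yb},\qquad W=\frac{1-y\yb}{1+y\yb}.
\end{equation}
We write
$$w=a-b,\qquad K=\cosh w-1,\qquad D=\frac r{\lambda_+}L=\frac r{r_v}\p_v,\qquad\Db=\frac r{\lambda_-}\Lb=\frac r{r_u}\p_u .$$
Thus $D$ and $\Db$ are derivatives with respect to $\log r$ along the rays. Insert $t_v\pm\phi_v=r_v\exp(\pm a)$ and $t_u\pm\phi_u=-r_u\exp(\pm b)$ into \eqref{harm}. This gives
\begin{equation}\label{sys}
\Db a=-q\sinh w,\qquad Db=q\sinh w,\qquad\Db\log r_v=D\log|r_u|=qK .
\end{equation}
Consequently $[\Db,D]=(1-qK)(D-\Db)$, and
\begin{equation}\label{first}
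\begin{split}
\Db Da&=(1-q-2qK)Da+q(q+1)\sinh w,\\
D\Db b&=(1-q-2qK)\Db b-q(q+1)\sinh w .
\end{split}
\end{equation}
More generally $\Db D^{j+1}a=(D+qK-1)\Db D^ja+(1-qK)D^{j+1}a$, while
$$(D+qK)\sinh w=(1+K)Da-q\sinh w,\qquad(D+qK)K=\sinh w\,Da-2qK .$$
By induction, for $j\ge1$,
\begin{equation}\label{high}
\Db D^ja=P_j+P_j'\sinh w+P_j''K,
\end{equation}
where $P_j,P_j',P_j''$ are polynomials in $Da,\dots,D^ja$. The polynomial $P_j$ has no constant term, and its linear part is $(j-q)D^ja$ plus a combination of $Da,\dots,D^{j-1}a$. It is essential that \eqref{high} is linear in $\sinh w$ and $K$. For this reason the next lemma needs no bound on $b$.

With an integer $k=k(n)$ fixed in Section \ref{sec:lin}, put
$$A=a-\theta,\qquad B=b-\theta,\qquad\ba_\theta=(A,Da,\dots,D^ka).$$

\begin{lemma}\label{lem:transport}
Where $\lambda_+>0$ and $|A|\le1$,
\begin{align}
|\Lb(r^q\tanh\tfrac A2)|&\lesssim r^{q-1}\Nb^{1/2},\label{t1}\\
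|\Lb\log r_v|&\lesssim r^{-1}(A^2+\Nb),\label{t2}\\
|\Lb(r^{q-1}r_v^2Da)|&\lesssim r^{q-2}r_v^2(|A|+\Nb^{1/2}),\label{t3}\\
|\Lb\ba_\theta|&\lesssim r^{-1}(|\ba_\theta|+\Nb^{1/2})\qquad\text{if }|\ba_\theta|\le1 .\label{t4}
\end{align}
\end{lemma}
\begin{proof}
We have $\Nb=|\lambda_-|(\cosh B-1)$ and $\Lb(t_\theta,z_\theta)=|\lambda_-|(\cosh B,\sinh B)$. Hence
$$|\lambda_-|K\le|\lambda_-\sinh w|\lesssim|A|+\Nb^{1/2},\qquad|\lambda_-|K\lesssim A^2+\Nb .$$
By \eqref{sys} and \eqref{first},
$$\Db(r^q\tanh\tfrac A2)=qr^q\,\frac{\sinh A-\sinh(A-B)}{1+\cosh A},\qquad\Db(r^{q-1}r_v^2Da)=q(q+1)r^{q-1}r_v^2\sinh w .$$
The numerator is $O(|\sinh B|)$. Multiply these identities, \eqref{sys} and \eqref{high} by $\lambda_-/r$.
\end{proof}

In the direction of increasing $r$, the system \eqref{sys} obeys a maximum principle. A \emph{triangle} is the region bounded by a segment of the axis (its base), the outgoing ray from the lower end, and the incoming ray to the upper end.

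\begin{lemma}\label{lem:max}
Assume $\lambda_+>0$.
\begin{itemize}
\item[(i)] In a triangle, $a$ and $b$ lie between the minimum and the maximum of $\Theta$ on the base.
\item[(ii)] On a segment of an incoming ray, $|Da|/r$ is at most the larger of its value at the inner endpoint and $(q+1)\sup|\sinh w|/r$. If the inner endpoint is on the axis, the second quantity alone is a bound. The same holds for $|\Db b|/r$ on outgoing rays.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu>0$. Suppose that $\max(a,b)-\mu r$ is maximal off the axis, say at a point where $a\ge b$. There $\Db(a-\mu r)<0$, so $a-\mu r$ is larger further in on the incoming ray, a contradiction. The other cases are alike, and (i) follows. For (ii), note that
$$\Db(r^{-1}Da)=-q(1+2K)\,r^{-1}Da+q(q+1)r^{-1}\sinh w,$$
and that $r^{-1}Da$ stays bounded as $\log r\to-\infty$.
\end{proof}

\subsection{A linear lemma}\label{sec:lin}
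A source that is smooth along outgoing rays produces a smooth wave behind it, however rough it is in the transversal direction.

\begin{lemma}\label{lem:lin}
There is $k=k(n)>n$ with the following property. Let $G\in L^1(\R^{1+n})$ be radial and supported in $\{0\le t-r\le1\}$, and let $\psi$ be the forward solution of $\Box\psi=G$. Then
$$\|\psi\|_{C^{n+1}(t-r\ge3/2,\ t\le10)}\lesssim\|G\|_{L^1}+\sum_{j<k}\|(\p_t+\p_r)^jG\|_{L^\infty(r\ge1/10)} .$$
For $t_0\ge3/2$, all norms may be restricted to $\{t\le t_0\}$, or all to $\{t+r\le t_0\}$.
\end{lemma}
\begin{proof}
Split $G$ by a smooth partition of unity in $r$. The part in $r\le1/5$ lies in $\{t+r\le7/5\}$. It is controlled by $\|G\|_{L^1}$, since the fundamental solution is smooth inside the light cone. The part in $r\ge11$ does not contribute. The rest is a superposition, over $0\le u\le1$, of single layers with radial densities $g_u$ on the cones $\{t-r=u\}$, supported in $1/10\le r\le12$.

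For smooth $g_u$, the wave front set of such a layer lies in the conormal bundle of the cone. This bundle is invariant under the forward bicharacteristic flow. By propagation of singularities \cite[Theorem 26.1.1]{Ho4}, the forward solution is smooth in $\{t-r>u\}$. By the closed graph theorem, its $C^{n+1}$ norm on the compact set $\{r+1/2\le t-u\le10\}$ is bounded by a $C^j$ norm of $g_u$, for some $j$. The estimate follows by density and integration in $u$. For the last statement, extend $G$ along the outgoing rays and use finite speed of propagation.
\end{proof}

\section{Improvement of flatness}\label{sec:flat}

\begin{definition}
Let $0<\ell\le t_*<T$. Let $\gamma_0$ and $\sigma_0$ be the incoming and outgoing rays from the point $(t_*-\ell,\ell/10)$, followed up to time $t_*$. We call $\phi$ \emph{$(\theta,\delta)$-flat at time $t_*$ and scale $\ell$} if
$$\lambda_+>0\ \text{ and }\ |\ba_\theta|\le\delta\ \text{ on }\sigma_0,\qquad\int_{\gamma_0}r^p\Nb\,dt\le\delta^2\ell^n .$$
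\end{definition}

No bound is assumed inside $\gamma_0$.

\begin{proposition}\label{prop:step}
There are $\nu,\delta_0\in(0,1)$, depending only on $n$, such that the following holds. Let $\phi$ be $(\theta,\delta)$-flat at time $t_*$ and scale $\ell$, with $|\theta|\le\delta_0$ and $0<\delta\le\delta_0$. Then $\lambda_+>0$ and $|\ba_\theta|\lesssim\delta$ on $\{t=t_*,\ \nu\ell\le r\le\sigma_0(t_*)\}$. Moreover $\phi$ is $(\theta',\nu^\alpha\delta)$-flat at time $t_*$ and scale $\nu\ell$, for some $\theta'$ with $|\theta'-\theta|\lesssim\delta$.
\end{proposition}

\begin{corollary}\label{cor:holder}
If $\phi$ is $(0,\delta)$-flat at time $t$ and scale $t$, and $\delta$ is small depending on $n$, then
$$\lambda_+(t,r)>0,\qquad|\Theta(t)|\lesssim\delta,\qquad|\ba_{\Theta(t)}(t,r)|\lesssim\delta\,(r/t)^\alpha\qquad\text{for }0<r\le\sigma_0(t).$$
\end{corollary}
\begin{proof}
Iterate Proposition \ref{prop:step}. The successive rapidities satisfy $|\theta_{j+1}-\theta_j|\lesssim\nu^{j\alpha}\delta$, so they stay below $\delta_0$ and converge. The intervals of radii overlap because $\sigma_0(t_*)\ge\ell$ at each scale. The limit of $\theta_j$ is $\lim_{r\to0}a(t,r)=\Theta(t)$.
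\end{proof}

We prove Proposition \ref{prop:step} by contradiction. After scaling and translation, consider a sequence of solutions that are $(\theta,\delta)$-flat at time $0$ and scale $1$, with $\theta\to0$ and $\delta\to0$. We omit the index and pass to subsequences freely. All statements are meant for sufficiently late terms. The number $\nu\in(0,1/100)$ is fixed and will be chosen at the end. Put
$$\ve=\delta^{2/n},\qquad\Omega=\{-1\le t\le0,\ \gamma_0(t)\le r\le\sigma_0(t)\},\qquad U=(A,B).$$
Here $\ve$ is the radius at which the energy $\delta^2$ can become nonlinear. Every point of $\Omega$ lies on an incoming ray from $\sigma_0$. We label these rays by $v=2r-1.1$ on $\sigma_0$. We choose the additive constants so that $F=z_\theta=0$ at $(-1,1/10)$ and $\Pi=0$ at $(0,\gamma_0(0))$.

\subsection{Estimates outside the core}

\begin{lemma}\label{lem:ext}
We have $|F|\lesssim\delta^2$ in $\Omega$. There is $M_0=M_0(n)\geq1$ such that in $\Omega\cap\{r\ge M_0\ve\}$ we have $\lambda_+>0$, $t+r=v+o(1)$, and
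\begin{equation}\label{e1}
|A|+|Da|\lesssim(\ve/r)^{n/2},\qquad|\log2r_v|\lesssim(\ve/r)^n,\qquad|z_\theta|\lesssim\delta r^{1-n/2}\log\tfrac4r .
\end{equation}
If in addition $r\ge2M_0\ve$ and $t-r\ge-0.85$, then
\begin{equation}\label{e2}
|B|\lesssim(\ve/r)^q,\qquad|\Pi|\lesssim\delta r^{n/2}.
\end{equation}
Finally, for fixed $\kappa>0$ we have in $\Omega$
\begin{equation}\label{e3}
|\ba_\theta|\lesssim_\kappa\delta\ \text{ if }r\ge\kappa,\qquad\qquad r^p\lesssim_\kappa\delta^2\ \text{ if }t\ge v+\kappa .
\end{equation}
\end{lemma}
\begin{proof}
We have $0\le F\lesssim\delta^2$ on $\sigma_0$ and $F\ge-\delta^2$ on $\gamma_0$. Since $F_r\ge0$, the bound on $F$ follows. So all fluxes in $\Omega$ are $O(\delta^2)$.

Follow an incoming ray from $\sigma_0$ down to a radius $r_0\ge\ve$. Since $dt\lesssim\Nb\,dt-dr$ on it,
$$\int r^{-\beta}dt\lesssim_\beta r_0^{1-\beta}\quad(\beta>1),\qquad\int r^{-1}dt\lesssim\log\tfrac4{r_0}.$$
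By \eqref{t1} and the Cauchy--Schwarz inequality, $r_0^q|A|\lesssim\delta r_0^{-1/2}$ as long as $|A|\le1$. A continuity argument gives this down to $r_0=M_0\ve$. Then \eqref{t2}, \eqref{t3} and $|\Lb z_\theta|\lesssim\Nb^{1/2}$ give the rest of \eqref{e1} in the same way. Gr\"onwall's inequality in \eqref{t4} gives the first part of \eqref{e3}.

As $\Lb(t+r)=\Nb+O(|\theta|)$, we have $t+r=v+o(1)$ while $r\ge\ve$. So the ray is inside $r\le\ve$ from time $v+\kappa/2$ on. Since $r$ decreases along it, \eqref{linger} gives the second part of \eqref{e3}.

Now take a point as in \eqref{e2}, and follow its outgoing ray to the past. While $r\ge M_0\ve$ we have $0\le L(t-r)\lesssim\theta^2+(\ve/r)^n$, so $t-r$ changes by $o(1)$. On $\gamma_0\cap\{r\ge\ve\}$ we have $t-r\le-0.9+o(1)$. Hence the ray reaches $r=M_0\ve$ inside $\Omega$. Along it
$$D|B|\le-q\sinh(|B|-|A|),\qquad|A|\le1 .$$
This gives $\tanh\frac{|B|-1}2\le(M_0\ve/r)^q$, whatever the initial value of $B$. So $|B|\lesssim1$ at $r=2M_0\ve$. From there on we use $D|B|\le-q|B|+C|A|$ and \eqref{e1}.

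To bound $\Pi$, integrate along the time slice to $\gamma_0$, and then along $\gamma_0$, which is inside $r\le\ve$. By \eqref{pot} and \eqref{linger} the result is $O(\delta r^{n/2}+\delta^2)$.
\end{proof}

\subsection{An estimate of Rellich type}
Put $I=[-0.6,-\nu/4]$, $J=[-1/2,-\nu/2]$ and $\eta=1/(n+2)$.

\begin{lemma}\label{lem:rellich}
There are $M\geq 2M_0$ and $\kappa_0>0$, depending on $n$ and $\nu$, such that
$$\int_I\int_{M\ve}^{\kappa}r^pe_\theta\,dr\,dt\lesssim_\nu\delta^2\kappa^{2\eta}\qquad\text{for }2M\ve\le\kappa\le\kappa_0 .$$
\end{lemma}
\begin{proof}
Constants may depend on $\nu$. Consider the outgoing rays that cross $\{v=0\}$ at a radius $r\in[\nu/40,0.41]$, and label them by $u=-2r$ there. Follow them to the past, down to $r=2M_0\ve$. On them $t-r=u+o(1)$. Put $\ft=(u+v)/2$ and $\rho=(v-u)/2$. Integrating from $v=0$, we get from \eqref{sys}, \eqref{e1} and \eqref{e2}
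\begin{equation}\label{coord}
2r_v,\ \ -2r_u,\ \ \frac r\rho,\ \ \frac{\sinh w}{w}\ =\ 1+O\big((\ve/r)^p\big).
\end{equation}
So for large $M_1$, $(u,v)$ are coordinates on $\{-0.82\le u\le-\nu/20,\ v\le0,\ \rho\ge M_1\ve\}$. There $dt\,dr\sim d\ft\,d\rho$ and $e_\theta\sim|U|^2$.

Let $\chi(\ft,\rho)$ be a fixed cutoff, equal to $1$ near $I\times\{0\}$ and supported in $\{u>-0.8,\ v<-\nu/8\}$. By \eqref{sys} and \eqref{coord}, $V=\chi U$ satisfies, for $\rho\geq M_1\ve$,
\begin{equation}\label{side}
\p_\rho V=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\p_\ft V-\frac q\rho\begin{pmatrix}1&-1\\-1&1\end{pmatrix}V+H+G,\qquad|G|\lesssim\Big(\frac\ve\rho\Big)^p\frac{|V|}{\rho}.
\end{equation}
Here $H$ comes from derivatives of $\chi$. Write $\|\cdot\|$ for the norm of $L^2(d\ft)$. The energy bound gives $\int\rho^q\|H\|\,d\rho\lesssim\delta$.

Take the Fourier transform in $\ft$ of the homogeneous system. For $(X,Y)=\rho^q\hat V$ it reads
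$$X'=i\omega X+\frac q\rho Y,\qquad Y'=-i\omega Y+\frac q\rho X .$$
With $\mathcal N=|X|^2+|Y|^2$ and $\mathcal I=\operatorname{Im}(X\bar Y)$ we find
$$|\mathcal N'|\le\frac p\rho\,\mathcal N,\qquad\Big(\mathcal N-\frac p{\omega\rho}\,\mathcal I\Big)'=\frac p{\omega\rho^2}\,\mathcal I .$$
By the second identity, $\mathcal N$ varies by a bounded factor on $|\omega|\rho\ge p$. So the propagator for $\hat V$ from $\rho'$ to $\rho<\rho'$ has norm
$$\lesssim(\rho'/\rho)^q\min\big\{(\rho'/\rho)^q,\ 1+(|\omega|\rho)^{-q}\big\}.$$
Let $P_{\le\omega}$ and $P_{>\omega}$ be the sharp frequency projections, where $1\le\omega\le1/\rho$. Apply Duhamel's formula from $\rho=1$, where $V=0$. We use the second bound for $H$ and the first for $G$, and obtain
\begin{equation}\label{hi}
\|P_{>\omega}V(\rho)\|\lesssim\delta\rho^{-q}(\omega\rho)^{-q}+\Big(\frac\ve\rho\Big)^p\int_\rho^1\|V(\rho')\|\frac{d\rho'}{\rho'} .
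\end{equation}

For low frequencies we use the potentials. We have
$$\p_\ft z_\theta=r_v\sinh A-r_u\sinh B,\qquad\p_\ft\Pi=r^p(r_v\sinh A+r_u\sinh B).$$
Hence $U=\p_\ft\Psi+O((\ve/\rho)^p|U|)$ with $\Psi=(z_\theta+\rho^{-p}\Pi,\ z_\theta-\rho^{-p}\Pi)$. By \eqref{e1} and \eqref{e2},
\begin{equation}\label{lo}
\|P_{\le\omega}V(\rho)\|\lesssim\omega\,\delta\rho^{1-n/2}\log\tfrac4\rho+(\ve/\rho)^p\|V(\rho)\| .
\end{equation}
Choose $\omega\rho=\rho^{1/(n+1)}$. The first terms in \eqref{hi} and \eqref{lo} are then $O(\delta\rho^{-n/2+\eta})$. So the finite number $\mathcal X=\sup_{\rho\ge M_1\ve}\rho^{n/2-\eta}\|V(\rho)\|$ satisfies $\mathcal X\lesssim\delta+M_1^{-p}\mathcal X$. For large $M_1$ we get $\mathcal X\lesssim\delta$. The lemma follows with $M=2M_1$.
\end{proof}

\subsection{The core}
We first show that smallness on a cylinder propagates inward.

\begin{lemma}\label{lem:inward}
Let $|\theta|\le1$ and $0<\kappa<1$. Suppose that on $\{r=r_1,\ |t-t_0|\le10r_1\}$ we have $\lambda_+>0$, $|A|\le\mu$ and $\osc F\le\mu^2r_1^n$. If $\mu$ is small depending on $\kappa$, then
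$$F(t_0,r_1)-F(t_0,\kappa r_1)\lesssim_\kappa\mu^2r_1^n .$$
\end{lemma}
\begin{proof}
We may take $r_1=1$ and $t_0=0$. Let $\gamma$ be the incoming ray from $(-10,1)$ and $\sigma$ the outgoing ray to $(10,1)$. For $\kappa\le s\le1$ put
$$\mathcal S_s=\{|t|\le10,\ \max(\gamma(t),\sigma(t),s)\le r\le1\},\qquad Y(s)=\sup_{\mathcal S_s}|A| .$$
Suppose that $\lambda_+>0$ in $\mathcal S_s$ and $Y(s)\le1$. Each point of $\mathcal S_s$ is joined to $\{r=1\}$, inside $\mathcal S_s$, by its future outgoing ray and by its past incoming ray. Integrating $LF=r^pN$ along the first and \eqref{t1} along the second, we get
$$\osc_{\mathcal S_s}F\lesssim\mu^2+\int_s^1Y^2,\qquad Y(s)^2\lesssim_\kappa\mu^2+\osc_{\mathcal S_s}F .$$
By Gr\"onwall's inequality and continuity in $s$, both quantities are $O_\kappa(\mu^2)$ down to $s=\kappa$. Then $t_\theta+r$ is almost constant on incoming rays in $\mathcal S_\kappa$, and $\lambda_+\ge1/\cosh2$. So no ray stays in $\mathcal S_\kappa$ for time $10$. Hence $\gamma(0),\sigma(0)\le\kappa$, and $\mathcal S_\kappa$ contains $\{0\}\times[\kappa,1]$.
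\end{proof}

By Lemma \ref{lem:rellich} we can choose $r_1\in[M\ve,2M\ve]$ with
\begin{equation}\label{cyl}
\int_I|U(t,r_1)|^2dt\lesssim_\nu\ve^{2\eta}.
\end{equation}
Let $\sigma$ be the outgoing ray that ends at $(-\nu/2,r_1)$. Since $\lambda_+>0$ on the cylinder, $\sigma\le r_1$ on $J$. Put
$$\mathcal C=\{t\in J,\ \sigma(t)\le r\le r_1\},\qquad f(t)=F(t,\sigma(t)).$$
The set $\mathcal C$ is the visible part of the core. The function $f$ is nondecreasing.

\begin{lemma}\label{lem:core}
We have $|f|\lesssim\delta^2$ on $J$, $\int_J\sigma^pdt\lesssim_\nu\delta^2$, and
$$\int_J\big(F(t,r_1)-f(t)\big)dt=\iint_{\mathcal C}r^pe_\theta\,dr\,dt=o(\delta^2).$$
\end{lemma}
\begin{proof}
Where $\sigma\ge\gamma_0$, the ray is in $\Omega$ and $|f|\lesssim\delta^2$. Before that, $f'\lesssim\gamma_0^p\lesssim\delta^2$ by \eqref{e3}. This and \eqref{linger} give the first two claims. In the rest of the proof, constants may depend on $\nu$.

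\emph{The outer part of the core.} On the cylinder $r=r_1$ we have $|F_t|\lesssim\ve^p|U|^2$, and $|A_t|\lesssim\ve^{-1}$ by \eqref{sys}, \eqref{e1} and \eqref{e2}. By \eqref{cyl},
$$\ve^{-1}\int_{|t-t_0|\le10r_1}|U(t,r_1)|^2dt\le\ve^\eta$$
for all $t_0\in J$ outside a set of measure $O(\ve^\eta)$. For these $t_0$, Lemma \ref{lem:inward} applies with $\mu=O(\ve^{\eta/3})$. For the other $t_0$ we use $F(t_0,r_1)-f(t_0)\lesssim\delta^2$. Thus, for each fixed $\kappa>0$,
\begin{equation}\label{outer}
\iint_{\mathcal C\cap\{r\ge\kappa r_1\}}r^pe_\theta\,dr\,dt=o(\delta^2).
\end{equation}

\emph{The area of the core.} The vector field $(1-m)\p_t+\tau\p_r$ in \eqref{mom} equals $(1-m)L$, and $1-m>0$. It is tangent to $\sigma$. It enters $\mathcal C$ through $t=-1/2$ and through the axis. It leaves through $r=r_1$, where $\tau\le1$. We integrate over $\mathcal C$ both \eqref{mom} and its consequence
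$$\p_t\big(r(1-m)\big)+\p_r(r\tau)=W+(p-1)\frac{\phi_r^2}W .$$
The result is
\begin{equation}\label{area}
2\iint_{\mathcal C}|\phi_r|\,dr\,dt\le\iint_{\mathcal C}\Big(W+\frac{\phi_r^2}W\Big)dr\,dt\lesssim\ve .
\end{equation}

\emph{The height of the core.} By \eqref{area}, $\int_{\sigma(t)}^{r_1}|\phi_r|dr\le\ve^{1/2}$ outside a set of times of measure $O(\ve^{1/2})$. The future outgoing ray of a point of $\mathcal C$ stays in $\mathcal C$ until it meets $r=r_1$. So within time $O(\ve^{1/2})$ it meets either the cylinder or one of these good slices. Since $|Lz_\theta|\lesssim1$, \eqref{e1} gives
\begin{equation}\label{height}
\sup_{\mathcal C}|z_\theta|\lesssim\ve^{1/2}.
\end{equation}

\emph{The energy of the core.} We have $dz_\theta\wedge d\Pi=r^pe\,Lz_\theta\,\Lb z_\theta\,dt\wedge dr$. On the sides $t=-1/2$ and $r=\sigma(t)$ of $\mathcal C$, \eqref{pot} and the first two claims give $\int|d\Pi|\lesssim\delta^2$. On the side $r=r_1$ we have $|z_\theta|\lesssim\ve|\log\ve|$ and $\int|d\Pi|\lesssim\ve^{p+\eta}$, by \eqref{e1} and \eqref{cyl}. By Stokes' theorem for $z_\theta\,d\Pi$ and by \eqref{height},
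$$\iint_{\mathcal C}r^pe\,Lz_\theta\,\Lb z_\theta\,dr\,dt=o(\delta^2).$$
The integrand is $O(r^pe_\theta)$. By \eqref{outer}, the same bound therefore holds for the integral over $\mathcal C\cap\{r\le\kappa r_1\}$. Now use the identity
$$e\,Lt_\theta\,\Lb t_\theta=e\,Lz_\theta\,\Lb z_\theta+W+\frac{\phi_r^2}W ,$$
which is immediate for $\theta=0$ and invariant under boosts. Its left side is $\gtrsim e_\theta$. With \eqref{area} we obtain
$$\iint_{\mathcal C\cap\{r\le\kappa r_1\}}r^pe_\theta\,dr\,dt\lesssim\kappa^p\delta^2+o(\delta^2).$$
Add \eqref{outer} and let $\kappa\to0$.
\end{proof}

\subsection{The linear limit}
Let $\mathcal D=\{t\le0,\ 0<r\le t+0.8\}$. By Lemma \ref{lem:ext}, $a,b\to0$ locally uniformly in $\mathcal D$. So $L\to\p_t+\p_r$ and $\Lb\to\p_t-\p_r$.

\begin{lemma}\label{lem:limit}
Along a subsequence, locally uniformly in $\mathcal D$,
$$z_\theta/\delta\to\psi,\qquad D^jA/\delta\to\big(r(\p_t+\p_r)\big)^j(\psi_t+\psi_r)\quad(0\le j<k).$$
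The function $\psi$ is a radial free wave, and $\|\psi\|_{C^{n+1}(t-r\ge-1/2,\ t\le0)}\lesssim1$.
\end{lemma}
\begin{proof}
On compact subsets these functions are bounded and uniformly Lipschitz along outgoing rays, by \eqref{e1} and \eqref{e3}. They are uniformly $C^{1/2}$ along incoming rays, by \eqref{t4} and the flux bound. This gives the convergence. The limits are identified by $Lz_\theta=\lambda_+\sinh A$.

The energy bound shows that $\p z_\theta/\delta$ converges weakly in $L^2_{loc}$, and that $\psi$ has energy $O(1)$. Passing to the limit in the equations for $\Pi$, we get $\Box\psi=0$ for $r>0$. Since $n\ge2$, the axis has zero $H^1$ capacity, so the equation holds across it.

Let $\chi(t-r)$ rise from $0$ to $1$ on $[-0.8,-0.6]$. Then
$$\Box(\chi\psi)=-\chi'\,\big(2(\psi_t+\psi_r)+p\psi/r\big).$$
By \eqref{e1}, \eqref{e3} and the energy bound, Lemma \ref{lem:lin} applies after a translation and a dilation by $5$.
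\end{proof}

Note that the bound on $\psi$ does not depend on $\nu$. Let $\bar F(t,r)=\frac12\int_0^r(\psi_t^2+\psi_r^2)r^pdr$.

\begin{lemma}\label{lem:noloss}
After adding a constant to $F$, we have $f/\delta^2\to0$ locally uniformly in the interior $J^\circ$ of $J$, and $F/\delta^2\to\bar F$ locally uniformly in $\{r>0,\ t<0,\ t-r\in J^\circ\}$.
\end{lemma}
\begin{proof}
By \eqref{pot} and monotonicity we may assume that $F/\delta^2\to F_\infty$ in $L^1_{loc}(\mathcal D)$, and that $f/\delta^2$ converges pointwise to a nondecreasing function $\bar f$. The convergence of $A/\delta$ is strong. Also $\Nb=(\frac12+o(1))(\Lb z_\theta)^2$, and $\Lb z_\theta/\delta$ converges weakly. Hence
$$(\p_t+\p_r)F_\infty=\tfrac12r^p(\psi_t+\psi_r)^2,\qquad(\p_t-\p_r)F_\infty\le-\tfrac12r^p(\psi_t-\psi_r)^2 .$$
The function $\bar F$ satisfies both relations with equality. So $F_\infty=\bar F+\mu(t-r)$ with $\mu$ nonincreasing.

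By Lemmas \ref{lem:rellich} and \ref{lem:core}, $\int_J|F_\infty(t,\kappa)-\bar f(t)|dt\lesssim_\nu\kappa^{2\eta}$ for almost every small $\kappa$. Letting $\kappa\to0$ gives $\mu=\bar f$ almost everywhere on $J$. One side is nonincreasing and the other is nondecreasing. So both equal the same constant on $J^\circ$, which we subtract. The convergence is locally uniform because $f$ is monotone, $F$ is monotone in $r$, and $F/\delta^2$ is locally uniformly Lipschitz along outgoing rays.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
The first assertion follows from Lemma \ref{lem:ext}, with $\kappa=\nu$ in \eqref{e3}. Put $\theta'=\theta+\delta\,\psi_t(0,0)$. The flux density $\Nb$ in the frame $\theta'$ is $\lesssim\Nb+\delta^2$. So our solutions are $(\theta',C\delta)$-flat at scale $1$, with $C=C(n)$, and all the lemmas above hold in the frame $\theta'$. We work in this frame from now on. Up to a constant, the new limit is $\psi-t\psi_t(0,0)$. We call it $\psi$ again, so that
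\begin{equation}\label{vanish}
|\p\psi|\lesssim|t|+r\qquad\text{for }t-r\ge-\tfrac12 .
\end{equation}
Let $P=(-\nu,\nu/10)$.

\emph{The incoming ray $\gamma$ from $P$.} Its label is $v=-0.9\nu+o(1)$. Put $t_1=-0.8\nu$ and $t_2=-0.7\nu$. Since $\int_J\sigma^p\lesssim_\nu\delta^2$, there is $t_3\in[t_2,-0.6\nu]$ with $\sigma(t_3)^p\lesssim_\nu\delta^2$, and hence $\sigma(t_3)^n=o(\delta^2)$. By \eqref{linger} and Lemma \ref{lem:noloss},
$$\int_{-\nu}^{t_2}\sigma^pdt=o(\delta^2).$$
Along $\gamma$ we have $F\ge f$ until $\gamma$ meets $\sigma$. After that, $F$ decreases at a rate $\lesssim\gamma^p\le\sigma^p$. Therefore $F(t_2,\gamma(t_2))\ge-o(\delta^2)$.

On the other hand, $F(t_1,\gamma(t_1))$ is at most the value of $F$ at the point of $\gamma$ with any fixed small radius. By Lemma \ref{lem:noloss} it is at most $o(\delta^2)$. So the flux through $\gamma$ over $[t_1,t_2]$ is $o(\delta^2)$. By \eqref{e3}, $\gamma(t_1)^n=o(\delta^2)$. Now \eqref{linger} and the monotonicity of $\gamma$ give $\gamma(t_2)^p=o(\delta^2)$. Hence the flux after time $t_2$ is also $o(\delta^2)$, whether or not $\gamma$ reaches the axis. In total, by \eqref{vanish},
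\begin{equation}\label{newflux}
\lim\ \delta^{-2}\int_\gamma r^p\Nb\,dt=\bar F(P)\lesssim\nu^{n+2}.
\end{equation}

\emph{The outgoing ray from $P$.} It lies in $\{-\nu\le t\le0,\ \nu/10\le r\le2\nu\}$. Take any sequence of points on it, and follow their incoming rays to the past, up to $r=1/10$. By \eqref{t4} and \eqref{e3}, along a subsequence $\ba_{\theta'}/\delta$ converges uniformly on these segments to functions $(\beta_0,\dots,\beta_k)$ of $r$, with $|\beta_j(1/10)|\lesssim1$. By Lemma \ref{lem:limit} and \eqref{vanish}, $|\beta_j|\lesssim r$ for $j\le n$.

On these segments $K/\delta\to0$ in $L^1$. Also $\sinh w/\delta\to2\psi_r$ weakly in $L^2$, because $|\lambda_-|\sinh B=\Lb z_{\theta'}$. So \eqref{high} gives, with constants $c_{ij}$ and $c_j$,
$$r\beta_j'=(j-q)\beta_j+\sum_{1\le i<j}c_{ij}\beta_i+c_j\psi_r .$$
For $j>n$ we have $j-q>1$. Integrating inward from $r=1/10$, we get $|\beta_j|\lesssim r$ for all $j\le k$ by induction.

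Together with \eqref{newflux}, this shows that the late terms of the sequence are $(\theta',C_1\nu\delta)$-flat at scale $\nu$, where $C_1$ depends only on $n$. Choose $\nu$ with $C_1\nu\le\nu^\alpha$. Then there is no sequence of counterexamples to the proposition with $\theta,\delta\to0$. \qed

\section{Regularity at the axis and global existence}\label{sec:axis}

In this section $\phi$ is a radial solution with data supported in $\{r\le R\}$. We assume that $T>4T_0$ for some $T_0>0$, and that for $T_0\le t<T$ and all $r>0$
\begin{equation}\label{H}
\lambda_+>0,\qquad|\Theta(t)|\le\delta(t),\qquad|\ba_{\Theta(t)}(t,r)|\le\delta(t)\min(1,r/t)^\alpha .
\end{equation}
Here $\delta(t)$ is nonincreasing, $\delta(t)=O(1/t)$, and $\delta(t)\le\delta_*$ for a small constant $\delta_*=\delta_*(n)$. From now on, constants written $C$ may depend on the solution.

\subsection{The acceleration of the center}

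\begin{lemma}\label{lem:acc}
We have $|\Theta'(t_*)|\lesssim\delta(t_*/2)/t_*$ for $2T_0\le t_*<T$.
\end{lemma}
\begin{proof}
Put $\delta=\delta(t_*/2)$ and rescale to $t_*=2$. We work in the triangle with base $[1,2]$, with $\theta=\Theta(2)$. Since $Dw=Da-q\sinh w$ and $w=0$ on the axis, \eqref{H} gives
\begin{equation}\label{wj}
|D^jw|\lesssim\delta r^\alpha,\qquad0\le j\le k .
\end{equation}
So $|A|\lesssim\delta r^\alpha$ on the incoming ray to $(2,0)$, by \eqref{sys}. Comparing with \eqref{H} on this ray, we get $|\Theta(t)-\theta|\lesssim\delta(2-t)^\alpha$.

Choose null coordinates with $v=2r$ on the outgoing ray from $(1,0)$, and $u=v$ on the axis. The triangle becomes $\{0\le u\le v\le v_*\}$. Put $\ft=(u+v)/2$, $\rho=(v-u)/2$ and $d=v_*-u$. By \eqref{sys} and \eqref{wj}, both $2r_v$ and $-2r_u$ are $1+O(\delta^2)$. So $\rho\sim r$, $d\sim2-t+r$, and $|A|+|B|\lesssim\delta d^\alpha$.

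Let $h=\log2r_v$ and $\bar\p=r^{-1}D=r_v^{-1}\p_v$. Then $h=0$ on $u=0$, and
$$h_u=qKr_u/r,\qquad Dr_u=qKr_u,\qquad[\p_u,\bar\p]=-h_u\bar\p .$$
Thus $|\bar\p^jh_u|\lesssim\delta^2r^{2\alpha-1-j}$. Integrating in $u$ and using $2\alpha<1$, we get $|\bar\p^jh|\lesssim\delta^2r^{2\alpha-j}$ for $1\le j\le k$, by induction.

Put $\mu_+=2\rho r_v/r$ and $\mu_-=-2\rho r_u/r$. Along each outgoing ray $\mu_+=\int_0^1\exp(h(r)-h(sr))\,ds$. The function $\log(\mu_-/\mu_+)$ vanishes on the axis, and its $D$ derivative is $qK-Dh$. Therefore
$$|D^j(\mu_\pm-1)|\lesssim\delta^2r^{2\alpha},\qquad j\le k .$$

Let $z=z_\theta-z_\theta(2,0)$, and let $\Box_0=-4\p_u\p_v+\frac p\rho(\p_v-\p_u)$ be the flat radial wave operator in $(\ft,\rho)$. By \eqref{harm},
$$\Box_0z=G:=\frac p\rho\big((1-\mu_-)\,r_v\sinh A+(1-\mu_+)\,r_u\sinh B\big),$$
and the bounds above give
\begin{equation}\label{source}
|(\rho\p_v)^jG|\lesssim\delta\,d^\alpha\rho^{2\alpha-1},\qquad j\le k .
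\end{equation}
Let $\chi(u)$ rise from $0$ to $1$ on $[0,v_*/2]$. Then $\chi z$ is the forward solution with source $\chi G-\chi'(4z_v+pz/\rho)$. Put $d_i=2^{-i}v_*$, and let $\psi_i(v)$, $i\geq1$, be the value on the axis of the wave generated by the part $d_i<d\le2d_i$ of this source. By \eqref{source} and Lemma \ref{lem:lin}, rescaled by $d_i$,
$$|\psi_i''(v)|\lesssim\delta\,d_i^{3\alpha-1}\qquad\text{for }v_*-d_i/2\le v\le v_* .$$
The part $d\le d_i$ contributes $O(\delta\,d_i^{1+3\alpha})$ at each point $v\le v_*$ of the axis. This follows from the same lemma, after a dyadic decomposition in $v-u$.

Since $3\alpha>1$, the backward second difference quotient of $z(v,v)$ at $v_*$ with step $d_i/4$ is $O(\delta)$, uniformly in $i$. But $\frac d{dv}z(v,v)=2r_v\sinh(\Theta-\theta)$. So this quotient tends to $2r_v\,d\Theta/dv$ at $v_*$, and the lemma follows.
\end{proof}

\subsection{Continuation and decay of the curvature}

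\begin{proposition}\label{prop:global}
Under \eqref{H} we have $T=\infty$. With $\p_\pm=\p_t\pm\p_r$ and $\fu=t-r+R+1$, for $t\ge4T_0$ and $\fu\ge1$,
\begin{equation}\label{C2}
t|\p_+\phi|+\fu|\p_-\phi|+t^2|\p_+^2\phi|+t\fu\Big(|\p_+\p_-\phi|+\frac{|\phi_r|}r\Big)+\fu^2|\p_-^2\phi|\le C .
\end{equation}
\end{proposition}
\begin{proof}
For $t\ge T_0$ we have $|a|\le2\delta_*$. By \eqref{sys}, on an outgoing ray $|b|$ never exceeds the larger of its initial value and $\sup|a|$. So $b$ is bounded, and $|b|\le2\delta_*$ on rays that leave the axis after $T_0$. By \eqref{ab}, $|\p\phi|+W^{-1}\le C$ and
$$|\p^2\phi|\le Cr^{-1}\big(|w|+|Da|+|\Db b|\big).$$

In the region $\{t\ge3T_0,\ r\le t/4\}$ both speeds $|\lambda_\pm|$ are close to $1$. The past outgoing ray of a point in this region meets the axis after time $2t/3$. Its future incoming ray meets the axis before time $4t/3$, unless $T$ comes first. Let $\mathcal K$ be the set of points in the region for which it does meet the axis before $T$. By Lemmas \ref{lem:max} and \ref{lem:acc},
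\begin{equation}\label{inK}
r^{-1}\big(|w|+|Da|+|\Db b|\big)\lesssim\delta(t/3)/t\qquad\text{in }\mathcal K .
\end{equation}

Suppose $T<\infty$. By \eqref{H} and Lemma \ref{lem:max}(ii), $\p^2\phi$ is bounded outside each neighborhood of $(T,0)$. Near this point $\mathcal K=\{r<\gamma(t)\}$, where $\gamma$ is an incoming ray with $\gamma(t)\sim T-t$. Fix $j>n/2+2$ and let $\mathcal E(t)=\|\nabla^j\p\phi(t)\|_{L^2(r<\gamma(t))}$. The lateral boundary is null, so its contribution to the energy identity has a good sign. By \eqref{inK} and the Gagliardo--Nirenberg inequality on a ball of radius $\gamma$, the commutator terms have $L^2$ norm at most $C(\mathcal E+\gamma^{n/2-j+1})$. Gr\"onwall's inequality gives $\mathcal E\le C\gamma^{n/2-j+2}$.

Take $t_1$ close to $T$, rescale by $\gamma(t_1)$ and subtract a constant. The data on the closed unit ball are then $O(\delta_*)$ in $H^{j+1}\times H^j$. By smoothness, the same holds on a slightly larger ball. Extend these data radially with small norm, and solve for rescaled time $10$. The new solution agrees with $\phi$ in the domain of dependence of the larger ball, which contains a neighborhood of $(T,0)$. So $\p^2\phi$ is bounded on $[0,T)$, which contradicts maximality. Hence $T=\infty$, and \eqref{inK} holds for all $t\ge3T_0$ and $r\le t/4$.

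By \eqref{H} and \eqref{inK}, $|a|\le C/t$ and $|La|\le C/t^2$. Since $0\le L\fu=1-\lambda_+\le C/t^2$, on each outgoing ray $\fu$ is comparable to the time at which the ray leaves the axis or the slice $t=4T_0$. Therefore $|b|\le C/\fu$. With \eqref{sys}, \eqref{inK} and Lemma \ref{lem:max}(ii), it follows that
$$|\Lb a|+|Lb|+\frac{|w|}r\le\frac C{t\fu},\qquad|\Lb b|\le\frac C{\fu^2}.$$
Finally, $\p_+-L=O(a^2)\p_r$, and by \eqref{ab} the derivative of $\p_+\phi$ with respect to $b$ is $O(a^2)$. This gives \eqref{C2}.
\end{proof}

\section{Decay, scattering and stability}\label{sec:decay}

\begin{proposition}\label{prop:decay}
A global radial solution with compactly supported data that satisfies \eqref{C2} has all the properties in {\rm(B)}. It is stable in the sense of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
Translate time so that all solutions under consideration are supported in $\{t-r\ge1\}$. Let $s=\sqrt{t^2-r^2}$, and identify its level sets with the hyperbolic space $\HH^n$. Our functions have compact support on each level set. Write $\dot\phi=s\p_s\phi$ and $\phi'=(\dot\phi,\nabla_{\HH}\phi)$.

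If $\p_\xi$ is the unit radial field of $\HH^n$, then $s\p_s\pm\p_\xi=(t\pm r)\p_\pm$. For radial $\phi$, the angular part of $\nabla^2_{\HH}\phi$ is $\dot\phi+s^2\phi_r/r$. So \eqref{C2} implies $|\phi'|+|\phi''|\le C$ for large $s$.

With $Q(f,h)=-f_th_t+\nabla f\cdot\nabla h$, the RME reads
\begin{equation}\label{null}
\Box\phi=\frac{Q(\phi,Q(\phi,\phi))}{2(1+Q(\phi,\phi))},\qquad Q(f,h)=s^{-2}\big(-\dot f\dot h+\nabla_{\HH}f\cdot\nabla_{\HH}h\big).
\end{equation}
Thus $\ddot\phi+p\dot\phi-\Delta_{\HH}\phi$ equals $s^{-2}$ times an expression that is quadratic in $\phi'$ and linear in $(\phi',\phi'')$, divided by $1+O(s^{-2}|\phi'|^2)$. Put $\beta=q-\frac14$. For $\psi=s^\beta\phi$ the linear part becomes
$$\ddot\psi+\tfrac12\dot\psi-\Delta_{\HH}\psi-\big(q^2-\tfrac1{16}\big)\psi .$$
Since $-\Delta_{\HH}\ge q^2$, the energy of this operator is nonincreasing and equivalent to $\|\dot\psi\|_{L^2}^2+\|\psi\|_{H^1}^2$.

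Now solve for $\ddot\psi$, commute with $\Delta_{\HH}^{j/2}$ for even $j$, and include the $O(s^{-2})$ quasilinear terms in the energy. The Moser inequalities hold on $\HH^n$, which has bounded geometry. For any solution, radial or not, we obtain energies with
\begin{equation}\label{milne}
\mathcal E_j\sim_j s^{2\beta}\|\phi'\|^2_{H^j(\HH^n)},\qquad\dot{\mathcal E}_j\le C(j,\Lambda)\,s^{-2}\mathcal E_j,
\end{equation}
as long as $|\phi'|+|\phi''|\le\Lambda$ and $s\ge s_0(\Lambda)$. In particular, our radial solution satisfies
\begin{equation}\label{Hj}
\|\phi'\|_{H^j(\HH^n)}\le C_js^{-\beta}\qquad\text{for all }j .
\end{equation}

Fix an even $j>n/2+1$, and choose $s_1$ so large that the norm in \eqref{Hj} is very small at $s=s_1$. The part of the support between the initial slice and $s=s_1$ is compact. So for $l=l(n)$ large, all data close to $(\phi_0,\phi_1)$ in $H^{l+1}\times H^l$ give solutions up to $s=s_1$, with small norm there. By \eqref{milne} with $\Lambda=1$, the Sobolev inequality and a continuity argument, these solutions are global and satisfy \eqref{Hj}. It remains to derive (B) from \eqref{Hj}, without symmetry.

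Let $\Gamma$ denote the rotations and boosts, which are the Killing fields of $\HH^n$. The function $\Gamma^i\phi$ solves the linearized equation. Its source is $s^{-2}$ times products of first and second derivatives of $\Gamma^{i'}\phi$, $i'<i$. By induction on $i$, the same energy estimate gives \eqref{Hj} for $\Gamma^i\phi$ and all $j$. Further derivatives $s\p_s$ are controlled by the equation. The Sobolev inequality in geodesic polar coordinates gives
$$|f|\lesssim(s/t)^q\sum_{i\le n}\|\Gamma^if\|_{L^2(\HH^n)} .$$
Moreover $(t-r)|\p f|\lesssim|\dot f|+|\Gamma f|$, and $t-r\ge1$. Hence $|Z^j\phi|\le C_jt^{-q}s^{1/4}$ for all $j$. By \eqref{null},
$$|\Box Z^j\phi|\le C_j\,t^{-3q}s^{-13/4},\qquad\text{so}\qquad\|\Box Z^j\phi(t)\|_{L^2(\R^n)}\le C_jt^{-2}.$$
The flat energy inequality and the Klainerman--Sobolev inequality \cite[Chapter 6]{Ho} now give \eqref{decay}. Duhamel's formula gives scattering.
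\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:blow}]
We may assume that the data are nonzero. Take $\theta=0$, with $F=0$ on the axis. Then $F\ge0$, and $F(0,r)=E$ for $r\ge R$.

Let $\gamma_R$ be the incoming ray from $(0,R)$. By Lemma \ref{lem:sign}, $\gamma_R\le R$ and $\Nb=1+\lambda_-<1$. So the flux through $\gamma_R$ up to time $t$ is at most $\min(R^pt,E)$. Since $F_r\ge0$, the same bound holds for every incoming ray that starts further out. For $t\ge10R$, the solution vanishes on and outside the outgoing ray from $(0,t/10)$. Hence, for $10R\le t<T$, the solution is $(0,\delta)$-flat at time $t$ and scale $t$, with
$$\delta^2=\min\big\{(R/t)^{n-1},\ E/t^n\big\}.$$

Let $T_0$ be a large multiple of $R$, depending only on $n$. If $T\le4T_0$, we are in case (A). Otherwise Corollary \ref{cor:holder} gives \eqref{H}. Then Propositions \ref{prop:global} and \ref{prop:decay} give (B) and stability.

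In case (B), the ray $\gamma_R$ lies in $\{r\le t/4\}$ at time $4T_0$, so it reaches the axis before time $6T_0$. Its total flux is then $E$, and thus $E\le6T_0R^p\lesssim R^n$. The bound on $\p_t\phi(t,0)$ follows from \eqref{H} for $t\ge T_0$, and from $|\p_t\phi(t,0)|<1$ before.

Finally, if $|\phi_1|\ge1$ at some point, then $|m|\ge1$ there. By \eqref{noanti} we have $m\le-1$, that is $\lambda_+\le0$. By Lemma \ref{lem:sign} this is incompatible with \eqref{H}, so (A) holds.
\end{proof}

\section{Global solutions with prescribed motion of the center}\label{sec:large}

We prove Theorem \ref{thm:large} by using $r$ as the evolution variable. Extend $\operatorname{artanh}c$ to a smooth function $\Theta$ supported in $[-2,2]$, and let $h_0'=\tanh\Theta$. Constants may depend on $\Theta$.

\subsection{An entire solution}
The radial RME is
$$(1-\phi_t^2)\phi_{rr}+2\phi_t\phi_r\phi_{tr}-(1+\phi_r^2)\phi_{tt}+\frac prW^2\phi_r=0 .$$
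It is hyperbolic in the direction $r$ while $|\phi_t|<1$. It has a formal solution $\sum_jh_j(t)r^{2j}$, because the coefficient of $h_j$ at order $r^{2j-2}$ is $2j(2j-1+p)(1-h_0'^2)>0$ for $j\geq1$. Let $\phi^\circ$ be a Borel sum of this series, even in $r$ and equal to $h_0$ for $|t|\geq2$.

Solve the equation from $r=r_0>0$ with the Cauchy data of $\phi^\circ$. The system \eqref{sys} reads
$$a_r=\cosh b\;a_t-\frac qr\sinh w,\qquad b_r=-\cosh a\;b_t+\frac qr\sinh w .$$
So the difference $Y$ between the rapidities of $\phi$ and of $\phi^\circ$ obeys
$$\frac d{dr}\|Y\|_{H^j(\R)}\le\frac{C_j}r\|Y\|_{H^j(\R)}+C_{i,j}\,r^i\qquad\text{for all }i\text{ and all }j\geq2,$$
as long as $\|Y\|_{H^2}\le1$. Taking $i>C_j$, we find $Y=O(r^\infty)$ in every $H^j$, uniformly in $r_0$, on a fixed interval of $r$. Let $r_0\to0$. We get a solution that differs from $\phi^\circ$ by a function vanishing to infinite order at $r=0$. It is therefore smooth near the axis of $\R^{1+n}$, and $\phi(t,0)=h_0(t)$.

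Lemma \ref{lem:max} bounds $a,b$ by $\max|\Theta|$, and bounds their first derivatives on bounded intervals of $r$. So $\phi$ extends to all of $\R^{1+n}$, with $|\phi_t|<1$. Moreover $a=b=0$ for $|t|\ge r+2$.

\subsection{Cutting off at a large radius}
Take $\theta=0$, with $F=0$ on the axis. By \eqref{mom}, $\int_\R(1-\tau)\,dt$ is nonincreasing in $r$. By \eqref{ab}, both $1-\tau$ and $e-1$ are comparable to $a^2+b^2$. So $\int_0^\Lambda F(t,9\Lambda)\,dt\le C\Lambda^n$ for large $\Lambda$. Since $|F_t|\le F_r$,
$$F\le C\Lambda^{n-1}\qquad\text{for }|t|+r\le8\Lambda .$$

Consider the incoming ray from $(0,r_0)$, where $\Lambda/200\le r_0\le2\Lambda$. By this flux bound, $t+r$ changes by $O(1)$ on it while $r\ge r_0/4$. So the ray enters the flat region $t\ge r+2$ at radius $r_0/2+O(1)$. Integrating \eqref{t4} backward from there, with any number of derivatives, gives $|D^ja(0,r_0)|\le C_j\Lambda^{-1/2}$. By time reversal the same holds for $\Db^jb$. Mixed derivatives are determined by \eqref{sys} and the formula for $[\Db,D]$. Thus
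$$|(\Lambda\p)^j\p\phi(0,r)|\le C_j\Lambda^{-1/2}\qquad\text{for }\Lambda/200\le r\le2\Lambda .$$

Subtract the constant $\phi(0,\Lambda)$ from $\phi$. Multiply its data by $\chi(r/\Lambda)$, where $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The new data have $|\phi_1|<1$ and $E\le C\Lambda^{n-1}$. Their solution $\tilde\phi$ agrees with $\phi$ for $|t|+r\le\Lambda$, so its center has the prescribed velocity.

By the local theory for small data, rescaled by $\Lambda$, the solution $\tilde\phi$ also exists in $\{r\ge t+\Lambda/200,\ 0\le t\le20\Lambda\}$, and $|\ba_0|\le C\Lambda^{-1/2}$ there. The two regions together show that $T>4T_0$, where $T_0=\Lambda/10$.

Let $T_0\le t<T$. Up to time $t$, the outgoing ray from $(0,t/10)$ and its exterior lie in the second region if $t\le20\Lambda$, and outside the support otherwise. So $\tilde\phi$ is $(0,\delta)$-flat at time $t$ and scale $t$, with $\delta=C\Lambda^{-1/2}(\Lambda/t)^{n/2}$, and $|\ba_0|\le\delta$ outside that ray. For large $\Lambda$, Corollary \ref{cor:holder} gives \eqref{H}, and Propositions \ref{prop:global} and \ref{prop:decay} give (B). The same argument applies to negative times. \qed

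\end{document}
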